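\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Mon}{\mathfrak{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Rast--Sahota Theorem\\ on Isomorphism for O-Minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rast and Sahota proved that isomorphism of countable models of a complete countable o-minimal theory is smooth, Borel equivalent to $F_2$, or Borel complete, and that the last alternative holds exactly when there is a nonsimple type. We give a short proof of the full theorem.

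From a nonsimple type we obtain an invariant initial segment near whose top, once finitely many parameters are named, further parameters define no faster functions. This one property lets us place any linear order in a model and recover a tail of it from the isomorphism type. It replaces the separate analyses of faithful types and canonical tails. From o-minimality we use only monotonicity in one variable and prime models.
\end{abstract}

\section{Introduction}

Mayer's proof of Vaught's Conjecture for o-minimal theories \cite{Mayer} turns on whether some realization of a 1-type can be defined from other realizations of that type. A type for which this happens is called \emph{nonsimple}. Building on Sahota's thesis \cite{Sahota}, Rast and Sahota \cite{RS} showed that the same question, together with the number of 1-types, governs the Borel complexity of isomorphism on the space $\Mod(T)$ of models with universe $\omega$.

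\begin{thm}[Rast--Sahota]\label{main}
For a complete o-minimal theory $T$ in a countable language, the relation $(\Mod(T),\cong)$ is
\begin{enumerate}
\item smooth, if $T$ has no nonsimple type and $S_1(T)$ is countable;
\item Borel equivalent to $F_2$, if $T$ has no nonsimple type and $S_1(T)$ is uncountable;
\item Borel complete, if $T$ has a nonsimple type.
\end{enumerate}
\end{thm}

The difficulty lies in the third part. The proof in \cite{RS} encodes a linear order in the Archimedean classes of a type. It treats non-cuts, cuts and isolated types separately, and subdivides the last two by the arity of a witness to nonsimplicity. For nonisolated types it removes parameters until it reaches a ``faithful'' type over $\emptyset$. For isolated types it keeps the parameters and proves that the classes have a ``canonical tail.'' Each outcome then needs its own reduction.

We keep the parameters in every case, and work with a single condition, $(*)$ in Definition~\ref{base}. Faithfulness and the canonical tail both follow from it in a few lines, so one reduction suffices. The condition comes from two lemmas about unary functions, Lemmas~\ref{growth} and~\ref{midpoint}. There are no cases according to arity, and we need neither cell decomposition nor Marker's omitting types theorem \cite{MarkerOTT}.

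Several ideas here are inherited. Archimedean ladders, prime models over them, and the use of orders that can be recovered from any tail come from \cite{Sahota,RS}. Section~\ref{simple} is the argument of \cite{Mayer,RS}, which was already short and is included for completeness. Lemma~\ref{growth} is a version of Ramakrishnan's uniform bound on growth \cite{Ram}. Lemma~\ref{midpoint} is an elementary fragment of the theorem of Peterzil and Starchenko that nontrivial points lie in group intervals \cite{PeSt}, and its construction is half of the classical hexagon figure of a 3-web. Both lemmas are proved here from scratch. We borrow the word ``shift'' from Moconja and Tanovi\'c \cite{MT}, who use a more general notion to count models of weakly quasi-o-minimal theories. Lemma~\ref{chains} is close to their result that definable 1-types over o-minimal models are trivial \cite[Proposition~5.18]{MT}.

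\section{Background and Proof Outline}

Fix a complete o-minimal theory $T$ with infinite models, in a countable language. The order need not be dense. We work in a sufficiently saturated and homogeneous model $\Mon$, in which parameter sets and other models are small. ``Definable'' allows parameters, and $a\equiv_A b$ means $\tp(a/A)=\tp(b/A)$.

\subsection{O-Minimality}

Write $\cl$ for definable closure and $\loc(a/A)$ for the set of realizations of $\tp(a/A)$. If $a\notin\cl(A)$, then by o-minimality $\loc(a/A)$ consists of the points filling the same cut in $\cl(A)$ as $a$. It is convex. It has no least or greatest element, since such an element would be fixed by all automorphisms over $A$ and so lie in $\cl(A)$.

We quote two results of Pillay and Steinhorn \cite[Theorems~4.2 and~5.1]{PS}. First, the domain of an $A$-definable unary function splits into finitely many $A$-definable points and intervals, on each of which the function is constant or strictly monotone. Second, every countable set $X$ lies in a countable model $\Pr(X)$ which is atomic over $X$, and this model is unique up to isomorphism over $X$.

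\begin{lemma}\label{mono}
Suppose $h$ is $A$-definable and $b=h(a)\notin\cl(A)$. Then $h$ restricts to a strictly monotone bijection $\loc(a/A)\to\loc(b/A)$. If also $a\equiv_A b$ and $a<b$, then this bijection is increasing and satisfies $t<h(t)$ throughout.
\end{lemma}
\begin{proof}
The set $\loc(a/A)$ lies in one of the intervals above, and $h$ is not constant there because $b\notin\cl(A)$. Applying automorphisms over $A$ shows that its image is $\loc(b/A)$. Under the extra hypothesis the formula $t<h(t)$ belongs to the common type of $a$ and $b$, so $h(a)=b<h(b)$.
\end{proof}

In particular $\cl$ has the exchange property. Call a set \emph{independent over $A$} if none of its elements lies in the closure of $A$ and the others. By exchange, such a subset of $\cl(AB)$ has at most $|B|$ elements.

\subsection{Nonsimplicity}

\begin{definition}
A nonalgebraic type $p\in S_1(A)$ is \emph{simple} if every set of its realizations is independent over $A$, and \emph{nonsimple} otherwise.
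\end{definition}

\begin{definition}
A \emph{shift} on an initial segment $P$ of $\Mon$ is a pair $(f,d)$, where $d\in P$ and $f$ is a definable function which is strictly increasing on $\{t\in P:t\geq d\}$ and satisfies $t<f(t)\in P$ there. The shift is \emph{over $A$} if $f$ is $A$-definable and $d\in A$.
\end{definition}

\begin{lemma}\label{nonsimple}
Let $p\in S_1(A)$ be nonsimple. Then the initial segment generated by the realizations of $p$ has a shift $(f,d)$ with $d\models p$, and the restriction of $p$ to $\emptyset$ is nonsimple.
\end{lemma}
\begin{proof}
Take realizations $a_0<\cdots<a_n$ of $p$ which are dependent over $A$, with $n\geq1$ least, and put $B=A\cup\{a_i:i<n-1\}$. By minimality the only realizations of $p$ in $\cl(B)$ are those in $B$, so all realizations from $d=a_{n-1}$ upward have the same type over $B$. By exchange, $a_n=f(d)$ for a $B$-definable $f$. Lemma~\ref{mono} shows that $(f,d)$ is a shift.

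The infinitely many realizations $d<f(d)<f^2(d)<\cdots$ all lie in the closure of one finite set, so they are dependent over $\emptyset$.
\end{proof}

Thus it makes no difference in Theorem~\ref{main} whether nonsimple types are taken over $\emptyset$ or over arbitrary sets.

\subsection{Borel Complexity}

For equivalence relations $E$ and $F$ on standard Borel spaces, $E\leq_B F$ means that some Borel map $g$ satisfies $xEy\Leftrightarrow g(x)Fg(y)$. The two are \emph{Borel equivalent} if each reduces to the other. A relation is \emph{smooth} if it reduces to equality on a Polish space. An isomorphism relation is \emph{Borel complete} if isomorphism of countable structures in any countable language reduces to it. The relation $F_2$ holds between two sequences in $(2^\omega)^\omega$ when they have the same range.

As in \cite{RS}, we rely on two general theorems. Isomorphism on the space $\LO$ of linear orders with universe $\omega$ is Borel complete \cite[Theorem~3]{FS}. If a complete countable theory has uncountably many types over $\emptyset$, then $F_2$ reduces to isomorphism of its countable models \cite[Theorem~1.3]{Marker}.

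\subsection{Proof Overview}

Without nonsimple types, a countable model is determined by the order types of the sets of realizations of the 1-types. Only six order types occur, and the first two parts of the theorem follow.

A nonsimple type over $\emptyset$ gives an invariant initial segment with a shift. If the segment has an endpoint, we prove $(*)$ directly. If closure is trivial on the type, $(*)$ is immediate. In the remaining case we construct a shift just below a realization of the type and transfer it to a $\emptyset$-definable point, which returns us to the first case. Given $(*)$, the prime model over a rapidly increasing sequence in the segment remembers a tail of the index order.

\section{No Nonsimple Types}\label{simple}

\textbf{In this section, $T$ has no nonsimple type.}

\begin{lemma}[Mayer]\label{mayer}
Countable models $M$ and $N$ of $T$ are isomorphic if and only if the linear orders $p(M)$ and $p(N)$ are isomorphic for every $p\in S_1(T)$.
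\end{lemma}
\begin{proof}
For the nontrivial direction, consider the finite partial elementary maps $\sigma$ from $M$ to $N$ such that $q(M)\cong(\sigma q)(N)$ for every 1-type $q$ over the domain of $\sigma$. The empty map is one of them, and we show that they form a back-and-forth system. By symmetry it is enough to add a point $a\in M$ to the domain $A$ of such a map. Moving $N$ by an automorphism, assume $\sigma$ is the identity on $A$. The case $a\in\cl(A)$ is clear. Otherwise let $p=\tp(a/A)$, choose an order isomorphism $\iota:p(M)\to p(N)$, and send $a$ to $b=\iota(a)$.

Let $q\in S_1(A)$ be nonalgebraic. If $q$ is not realized in $\cl(Aa)$, then it extends uniquely to $Aa$ and to $Ab$, and there is nothing to check. Otherwise Lemma~\ref{mono} gives an $A$-definable monotone bijection $h:p(\Mon)\to q(\Mon)$. Since $q$ is simple, $h(a)$ is its only realization in $\cl(Aa)=\cl(Ah(a))$. So $q$ has three extensions to $Aa$, given by $x<h(a)$, $x=h(a)$ and $x>h(a)$. The order isomorphism $h\iota h^{-1}:q(M)\to q(N)$ sends $h(a)$ to $h(b)$, so it matches these with the corresponding extensions to $Ab$.
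\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2]
For $p\in S_1(T)$, the convex set $p(M)$ contains no two consecutive points, since each would be definable from the other. It therefore has one of six order types: empty, a single point, or countable and dense with one of four choices of endpoints. Let $X=S_1(T)\times 6$. Send $M\in\Mod(T)$ to the sequence in $X^\omega$ whose $n$th term records $p=\tp^M(n)$ and the order type of $p(M)$. This map is Borel, and by Lemma~\ref{mayer} two models are isomorphic exactly when their sequences have the same range.

If $S_1(T)$ is countable, the range is a point of the Polish space $2^X$, so isomorphism is smooth. Otherwise a Borel injection $X\to2^\omega$ turns our map into a reduction to $F_2$, and \cite[Theorem~1.3]{Marker} gives the reverse reduction.
\end{proof}

\section{A Nonsimple Type}

By a \emph{$\emptyset$-segment} we mean the set $P$ of strict lower bounds in $\Mon$ of some subset of $\cl(\emptyset)\cup\{\infty\}$. Such a $P$ is type-definable over $\emptyset$, so every automorphism preserves it. For a set $S$, put
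\[
P_S=\{x\in P: x>y\text{ for all }y\in P\cap\cl(S)\}.
\]

\begin{remark}\label{top}
Suppose $P$ has a shift over $S$. Then $P\cap\cl(S)$ is nonempty and has no greatest element, so $P_S\neq\emptyset$ by compactness. Being convex, type-definable over $S$ and disjoint from $\cl(S)$, the set $P_S$ is the locus of a complete type over $S$. Every formula in this type holds on an $S$-definable open interval containing $P_S$, and hence at some point of $\cl(S)$.
\end{remark}

\begin{definition}\label{base}
A finite set $A$ is a \emph{base} for the $\emptyset$-segment $P$ if $P$ has a shift over $A$ and
\begin{equation}\tag{$*$}
P_{Bx}=P_{Ax}\qquad\text{for all finite }B\supseteq A\text{ and all }x\in P_B.
\end{equation}
\end{definition}

In words, near the top of $P$ every definable function into $P$ is bounded by an $A$-definable function into $P$. We first obtain a base from a nonsimple type, and then derive Borel completeness from a base.

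\subsection{A Segment With an Endpoint}

\begin{lemma}\label{growth}
Let $P=(-\infty,e)$, where $e\in\cl(\emptyset)\cup\{\infty\}$. If $P$ has a shift $(f,d)$ over a finite set $A$, then $A$ is a base for $P$.
\end{lemma}
\begin{proof}
The hypothesis passes to finite supersets of $A$, so by induction it suffices to prove $(*)$ for $B=Ab$. Suppose it fails at $x\in P_{Ab}$. Then some $y\in\cl(Abx)$ lies in $P_{Ax}$. Hence $b\notin\cl(Ax)$, and by exchange $b=k(x,y)$ for an $A$-definable function $k$. By Lemma~\ref{mono}, $k(x,\cdot)$ is a monotone bijection from $P_{Ax}$ onto $\loc(b/Ax)$. We treat the increasing case; for the other, reverse the order on the target of $k$.

The image of $[y,e)$ is a definable final segment of $\loc(b/Ax)$, so it has the form $[b,v)$. As the supremum of $\loc(b/Ax)$, the point $v$ is fixed by all automorphisms over $Ax$. Thus
\begin{equation}\label{least}
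v\text{ is the least element of }\cl(Ax)\cup\{\infty\}\text{ above }b.
\end{equation}

We claim that $v\in\cl(A)\cup\{\infty\}$. Both $x$ and $f(x)$ lie in $P_{Ab}$, so some automorphism $\sigma$ over $Ab$ sends $x$ to $f(x)$. It preserves the set $\cl(Ax)=\cl(Af(x))$, so it fixes $v$ by (\ref{least}). If the claim failed, exchange would give $x\in\cl(Av)$, and $\sigma$ would fix $x$.

There is therefore a formula $\varphi(t,s)$ over $A$ saying that $s<e$ and that $k(t,\cdot)$ is an increasing bijection from $[s,e)$ onto $[k(t,s),v)$. Since $\varphi(x,y)$ holds, Remark~\ref{top} gives $t_0\in\cl(A)$ satisfying $\exists s\,\varphi(t_0,s)$. The $A$-formula $\varphi(t_0,s)$ defines a nonempty final segment of $P$. So it holds somewhere on $P_A$, hence everywhere on $P_A$, and in particular at $x$.

Thus the $A$-definable function $h=k(t_0,\cdot)$ maps $[x,e)$ onto $[h(x),v)$. By (\ref{least}) we have $h(x)<b$, so $b=h(y')$ for some $y'\in(x,e)$. Exchange gives $y'\in\cl(Ab)$, contradicting $x\in P_{Ab}$.
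\end{proof}

\subsection{A Nonsimple Type Gives a Base}

Call a point $c\notin\cl(\emptyset)$ \emph{trivial} if $c\in\cl(S)$ always implies $c\in\cl(s)$ for some $s\in S$, and \emph{nontrivial} otherwise. Below a nontrivial point $c$ we obtain a shift by sending $z$ to a midpoint of $[z,c]$.

\begin{lemma}\label{midpoint}
If $c$ is nontrivial, then $(-\infty,c)$ has a shift.
\end{lemma}
\begin{proof}
Take a minimal set $S$ witnessing nontriviality, pick distinct $a,b\in S$, and let $D=S\setminus\{a,b\}$. By minimality and exchange, each of $a,b,c$ is definable over $D$ from the other two, but not from just one of them.

The type-definable set $\loc(c/Da)\cap\loc(c/Db)$ has no least element, so by saturation it contains some $z<c$ outside $\cl(S)$. If $c$ has no immediate predecessor, we also choose $z$ above every point of $\cl(S)$ below $c$. There are $a'$ and $b'$ with
\[
(a',b,z)\equiv_D(a,b,c)\equiv_D(a,b',z).
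\]
Lemma~\ref{mono}, applied over $Db$, $Dz$ and $Da$ in turn, gives three monotone bijections between convex sets, which act on pairs of points as follows:
\[
(c,z)\longmapsto(a,a')\longmapsto(b',b)\longmapsto(z,c).
\]
Their composite restricts to an $Sz$-definable order-reversing bijection $\rho$ of $[z,c]$. Let $m=\sup\{t:t\leq\rho(t)\}$, so that $m\in\cl(Sz)$ and $\rho(m)=\inf\{t:t\geq\rho(t)\}$. These two sets cover $[z,c]$, and no point of the first exceeds a point of the second. So $\rho(m)$ is either $m$ or the immediate successor of $m$.

Suppose $c$ has no immediate predecessor. All points of $[z,c]$ realize $\tp(c)$, so none of them has one. Hence $\rho(m)=m$, which forces $z<m<c$. By the choice of $z$, the set $\loc(z/S)$ is a final segment of $(-\infty,c)$. Write $m=f(z)$ with $f$ definable over $S$. Then $(f,z)$ is a shift by Lemma~\ref{mono}.

It remains to rule out an immediate predecessor of $c$. If there is one, every realization $t$ of $\tp(c)$ has immediate neighbors $t\pm1$. Since $z\notin\cl(S)$, we have $z+1\equiv_S z$. So an automorphism over $S$ carries $\rho$ to a definable order-reversing bijection $\rho'$ of $[z+1,c]$, which has a fixed point if and only if $\rho$ does. The map $t\mapsto\rho(t-1)$ is another such bijection of $[z+1,c]$. The two agree: otherwise, by o-minimality and discreteness, they would differ at a least point, whereas each value after the first is the predecessor of the value before it. Hence $\rho'$ has a fixed point exactly when $\rho$ swaps two consecutive points, that is, exactly when $\rho$ has no fixed point. This is a contradiction.
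\end{proof}

\begin{lemma}\label{exists}
If $T$ has a nonsimple type, then some $\emptyset$-segment has a base.
\end{lemma}
\begin{proof}
By Lemma~\ref{nonsimple} there is a nonsimple $p\in S_1(T)$. Let $E$ be the set of elements of $\cl(\emptyset)\cup\{\infty\}$ above its realizations. The $\emptyset$-segment $P$ below $E$ is the initial segment generated by these realizations. So it has a shift $(f,d)$ over some finite $A$, with $d\models p$. If $E$ has a least element, Lemma~\ref{growth} applies.

Suppose that all realizations of $p$ are trivial. Let $B\supseteq A$ and $x\in P_B$. Any $y\in P\cap\cl(Bx)$ above $x$ realizes $p$ and lies outside $\cl(B)$, so it lies in $\cl(x)$. Thus $(*)$ holds.

Finally, suppose that $E$ has no least element and some $c\models p$ is nontrivial. Lemma~\ref{midpoint} gives a shift on $(-\infty,c)$. After we quantify existentially over the parameters of that shift, this is expressed by a formula in $p$. The formula holds on a $\emptyset$-definable open interval around $c$, and hence at some $e\in E\cap\cl(\emptyset)$. So $(-\infty,e)$ has a shift, and Lemma~\ref{growth} applies to it.
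\end{proof}

\subsection{A Base Determines a Tail}

\textbf{In this subsection, $P$ is a $\emptyset$-segment with base $A$, and $(f,d)$ is a shift on $P$ over $A$.}

For $x,y\in P_A$, write $x\ll y$ if $y\in P_{Ax}$. Then
\begin{equation}\label{order}
x\ll y\quad\Longleftrightarrow\quad P_{Ax}\supsetneq P_{Ay}.
\end{equation}
The forward direction holds because $P_{Ay}$ lies above $y$. For the converse, suppose $y\leq y'\in P\cap\cl(Ax)$. By Lemma~\ref{mono}, each point of $P\cap\cl(Ay)$ above $y$ is $h(y)$ for an $A$-definable $h$ which permutes $P_A$ increasingly. It is therefore at most $h(y')\in P\cap\cl(Ax)$, and so $P_{Ax}\subseteq P_{Ay}$.

The \emph{ladder} of a model $M\supseteq A$ is the family of final segments
\[
\Lambda_A(M)=\{P_{Ax}:x\in P_A\cap M\},
\]
linearly ordered by reverse inclusion.

\begin{lemma}\label{chains}
Every chain $x_1\ll\cdots\ll x_n$ is independent over $A$, and all chains of length $n$ have the same type over $A$.
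\end{lemma}
\begin{proof}
Induction on $k$, using $(*)$ with $B=Ax_1\ldots x_{k-1}$, gives $P_{Ax_1\ldots x_k}=P_{Ax_k}$. So each $x_{k+1}$ realizes the complete nonalgebraic type over $Ax_1\ldots x_k$ described in Remark~\ref{top}.
\end{proof}

Chains of every finite length exist by Remark~\ref{top}. So for each countable linear order $I$, compactness gives points $a_i\in P_A$, for $i\in I$, with $a_i\ll a_j$ whenever $i<j$. Put
\[
M_I=\Pr(A\cup\{a_i:i\in I\}).
\]
By Lemma~\ref{chains} and the uniqueness of prime models, the isomorphism type of $M_I$ depends only on that of $I$.

\begin{lemma}\label{ladder}
The map $i\mapsto P_{Aa_i}$ is an isomorphism from $I$ onto $\Lambda_A(M_I)$.
\end{lemma}
\begin{proof}
It is an embedding by (\ref{order}). Let $X=A\cup\{a_i:i\in I\}$ and $x\in P_A\cap M_I$. Since $\tp(x/X)$ is isolated and $d<x$, there is a greatest $u\in\cl(X)$ with $u\leq x$, and $u\geq d$. The point $w=f(u)\in\cl(X)$ satisfies $x<w\leq f(x)$, so $P_{Aw}=P_{Ax}$ by (\ref{order}). If this set differed from every $P_{Aa_i}$, then $w$ could be inserted into the chain of the $a_i$. By Lemma~\ref{chains} this contradicts $w\in\cl(X)$.
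\end{proof}

A \emph{tail} of a linear order is a nonempty final segment.

\begin{lemma}\label{tail}
Let $I$ and $J$ be countably infinite linear orders without greatest elements. If $M_I\cong M_J$, then a tail of $I$ is isomorphic to a tail of $J$.
\end{lemma}
\begin{proof}
Write $M=M_J$, and extend an isomorphism $M_I\to M$ to an automorphism $\sigma$ of $\Mon$. Since $\sigma$ preserves $P$, the set $A'=\sigma(A)$ is also a base for $P$. By Lemma~\ref{ladder}, $\Lambda_{A'}(M)\cong I$ and $\Lambda_A(M)\cong J$. Put $B=A\cup A'$. Applying $(*)$ to both bases gives
\[
P_{Ax}=P_{Bx}=P_{A'x}\qquad\text{for all }x\in P_B\cap M.
\]
By (\ref{order}), these sets form a final segment of each ladder.

It remains to see that $P_B\cap M$ is nonempty. By Lemma~\ref{chains}, the points of $P_A\cap\cl(B)$ represent at most $|B|$ members of $\Lambda_A(M)$. As $J$ has no greatest element, some $x\in P_A\cap M$ represents a member beyond all of these, and then $x\in P_B$.
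\end{proof}

\subsection{Tails Prove Borel Completeness}

Let $\eta$ be the order type of the rationals. For a countable linear order $L$, define the ordered sum
\[
L^*=\sum_{n<\omega}\Bigl(3+\eta+\sum_{l\in L}(2+\eta)\Bigr).
\]
It has no greatest element, and $L\mapsto L^*$ is naturally a Borel map $\LO\to\LO$ preserving isomorphism.

\begin{lemma}\label{code}
The isomorphism type of any tail of $L^*$ determines that of $L$.
\end{lemma}
\begin{proof}
Call a maximal finite convex set a block. The blocks of $L^*$ with more than one point are the displayed copies of $3$ and $2$. Passing to a tail can shorten only the first block that remains. So in any tail the blocks of size three have order type $\omega$, and the blocks of size two between the first two of them are ordered as $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
By Lemma~\ref{exists}, fix a $\emptyset$-segment with a base $A$, and form the models $M_I$. Lemmas~\ref{tail} and~\ref{code} give
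\[
L_1\cong L_2\quad\Longleftrightarrow\quad M_{L_1^*}\cong M_{L_2^*}.
\]
Since $(\LO,\cong)$ is Borel complete, we need only produce a copy of $M_I$ in $\Mod(T)$ as a Borel function of $I\in\LO$. The usual Henkin construction does this.

Let $T_0$ be the complete theory of $\Mon$ with constants for $A$ and the $a_i$, $i\in\omega$. By Lemma~\ref{chains}, whether a sentence lies in $T_0$ depends only on how $I$ orders the finitely many indices in it. Take new constants $c_n$, and fix a list $\varphi_n(x)$ of all formulas in $x$ in the enlarged language, where $\varphi_n$ mentions $c_m$ only for $m<n$. Suppose $T_n$ is a complete theory in the language with the $c_m$ for $m<n$. Let $\psi_n(x)$ be the first formula of this language which, modulo $T_n$, isolates a complete type and implies $(\exists y\,\varphi_n(y))\to\varphi_n(x)$. There is one, because atomic models exist over all countable sets. Let $T_{n+1}$ be the complete theory generated by $T_n$ and $\psi_n(c_n)$.

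Each step quantifies only over formulas, so $\bigcup_nT_n$ is a Borel function of $I$. It is a complete Henkin theory. Its canonical model is built over $A\cup\{a_i:i\in\omega\}$ by successively realizing isolated types, so it is atomic over that set and hence isomorphic to $M_I$. Deleting repetitions from the list $c_0,c_1,\ldots$ identifies its universe with $\omega$ in a Borel way.
\end{proof}

\section{Corollaries}

The two sufficient conditions for Borel completeness given in \cite{RS} now follow quickly.

\begin{cor}
If $\Mon$ has a nontrivial point, or infinitely many points with an immediate neighbor, then $(\Mod(T),\cong)$ is Borel complete.
\end{cor}
\begin{proof}
In the first case, the points $z$ and $m$ in the proof of Lemma~\ref{midpoint} show that $\tp(z/S)$ is nonsimple. In the second, saturation gives $z\notin\cl(\emptyset)$ with an immediate neighbor. That neighbor lies in both $\cl(z)$ and $\loc(z/\emptyset)$, so $\tp(z)$ is nonsimple. Theorem~\ref{main} applies in both cases.
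\end{proof}

\end{document}
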